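\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbf N}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Parabolic Martin kernels for general L\'evy operators]{Caloric functions and parabolic Martin kernels for general L\'evy operators in open sets with continuous boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Martin representation of nonnegative singular caloric functions for an arbitrary L\'evy operator in time-dependent open sets with continuous boundary. The boundary points are assumed to be regular, but no symmetry, scaling or absolute continuity is required. We prove that the parabolic Martin kernel exists as a limit of normalized Dirichlet heat kernels, and is minimal, at almost every boundary point with respect to a natural contact measure. These kernels control the heat kernel at every boundary point and generate all singular caloric functions of finite mass. In $C^{1,1}$ cylinders the exceptional points are confined to a null set of normal directions. For isotropic operators there are none, and the singular caloric functions correspond bijectively to measures on the lateral boundary. The proofs use no Harnack inequality.
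\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$. For $\chi\in C_b^2(\R^d)$, consider the L\'evy operator
\[
L\chi(z)=\operatorname{tr}(a\nabla^2\chi(z))+b\cdot\nabla\chi(z)+\int\big(\chi(z+v)-\chi(z)-v\cdot\nabla\chi(z)\one_{|v|<1}\big)\,\nu(dv).
\]
Here $a$ is a nonnegative definite matrix, $b\in\R^d$, and $\nu$ is any L\'evy measure. Let $\Omega\subset\R\times\R^d$ be an open set which is bounded on bounded time intervals, for instance a cylinder $\R\times D$ with $D$ bounded. Our goal is to describe the nonnegative solutions of
\begin{equation}\label{eq:heat}
\partial_tv=L^*v\quad\text{in }\Omega,\qquad v=0\quad\text{on }\Omega^c .
\end{equation}
They are called \emph{singular caloric functions}. The adjoint $L^*$ is again a general L\'evy operator. Since $L$ need not have a heat kernel, we allow solutions to be measures, and it is convenient to work with $u=e^{-t}v$. Put $\HH=1-\partial_t-L$. A \emph{singular caloric measure} is a finite measure $u\ge0$ on $\Omega$ such that
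\[
\int\HH\chi\,du=0,\qquad \chi\in C_c^\infty(\Omega).
\]
It is \emph{minimal} if every singular caloric measure below it is a multiple of it. When $L$ has a heat kernel, all these measures are functions. Initial and exterior data, as well as finite time horizons, are treated in Section~\ref{sec:repr}.

Armstrong, Bogdan, and Rutkowski \cite{ABR} solved this problem for the fractional Laplacian in Lipschitz cylinders. They constructed the parabolic Martin kernel as a boundary limit of the normalized Dirichlet heat kernel and used it to represent the solutions. They also pointed to other operators and other sets as the next step. For smoother cylinders see Chan, G\'omez-Castro, and V\'azquez \cite{CGV} and \cite[Lemma~A.1]{BW}, and for the Laplacian see Kemper \cite{Kem}. The elliptic theory for jump processes was developed in \cite{Bog,BKK,JK,KSV}, and recent boundary estimates for general operators of fixed order are in \cite{GR}. These constructions of Martin kernels depend on a boundary Harnack principle or on sharp estimates of Green functions. Such tools are not available for general $L$. Even the interior Harnack inequality fails for some stable operators \cite{BS}. We show that translation invariance alone suffices for a Martin theory, if one accepts a null set of exceptional boundary points.

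We use probabilistic notation, see \cite{Ber,Sato}. Let $Z$ be the L\'evy process generated by $L$, with $Z_0=0$. Under $\PP^x$, $x\in\R^{1+d}$, the space-time process and its dual are
\[
X_s=x+(s,Z_s),\qquad \widehat X_s=x-(s,Z_s).
\]
Let $\tau_\Omega=\inf\{s\ge0:X_s\notin\Omega\}$ and let $\zeta$ be an independent exponential time of mean one. For $y\in\Omega$ define
\begin{equation}\label{eq:K}
K_y(dx)=\PP^y(X_\zeta\in dx\mid \zeta<\tau_\Omega).
\end{equation}
If $\Omega=\R\times D$ and $y=(0,z)$, then $K_y$ is the Dirichlet heat kernel $e^{-t}p^D_t(z,dz')\,dt$, normalized to have mass one.

A \emph{chart} of $\Omega$ consists of a unit vector $e\in\{0\}\times\R^d$, a continuous function $F$ on $\R^{1+d}$ with $F(x+se)=F(x)+s$, and a bounded relatively open subset $\Sigma$ of the graph $\{F=0\}$. We require that $\Omega$ coincide with $\Gamma:=\{F>0\}$ in a neighborhood of $\overline\Sigma$. Throughout the paper we assume:
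\begin{itemize}
\item[(C)] every point of $\partial\Omega$ lies in the set $\Sigma$ of some chart;
\item[(R)] from every point of $\partial\Omega$, both $X$ and $\widehat X$ almost surely enter $\R^{1+d}\setminus\overline\Omega$ immediately.
\end{itemize}
No modulus of continuity is imposed in (C), in space or in time. By Blumenthal's law, (R) holds in all Lipschitz cylinders if $\limsup_{s\to0}\PP(Z_s\in V)>0$ for every nonempty open cone $V$. This covers all isotropic processes which are not compound Poisson and all processes with a nondegenerate Gaussian part. It also covers all symmetric stable processes not confined to a hyperplane, however singular their L\'evy measure.

Given a chart, let $A=\inf_{s<\zeta}F(X_s)$. The path $(X_s-Ae)_{s<\zeta}$ is obtained by sliding $X$ along $e$ until it touches the graph. Almost surely it meets $\Sigma$ in at most one point, which we denote by $Q_*$ when it exists. The \emph{contact measure} is
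\begin{equation}\label{eq:m}
m(E)=\int_{e^\perp}\PP^x(Q_*\in E)\,dx,\qquad E\subset\Sigma .
\end{equation}

\begin{theorem}\label{th:exist}
For every chart there is a Borel set $\Sigma_*\subset\Sigma$ with $m(\Sigma\setminus\Sigma_*)=0$ such that for $Q\in\Sigma_*$ the weak limit
\[
\eta_Q=\lim_{\eps\to0^+}K_{Q+\eps e}
\]
exists and is a probability measure on $\Omega$. It is a minimal singular caloric measure.
\end{theorem}

We call $\eta_Q$ the \emph{parabolic Martin kernel}. Although it is defined only almost everywhere and along one direction, it controls arbitrary approach to every boundary point.

\begin{theorem}\label{th:max}
The measure $m$ charges every nonempty relatively open subset of $\Sigma$. For every $Q_0\in\Sigma$ and $\theta\in C_b(\R^{1+d})$,
\[
\limsup_{\Omega\ni y\to Q_0}\int\theta\,dK_y=\lim_{r\to0^+}\ \operatorname*{ess\,sup}_{Q\in\Sigma\cap B(Q_0,r)}\int\theta\,d\eta_Q ,
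\]
where the essential supremum is taken with respect to $m$.
\end{theorem}

In particular, $K_y$ has an unrestricted limit at $Q_0$ if and only if $\eta_Q$ has an essential limit there.

Fix charts covering $\partial\Omega$. Let $\mathcal M$ be the closure of the set of their kernels $\eta_Q$, $Q\in\Sigma_*$, in the space of probability measures on $\Omega$ with the weak topology. All elements of $\mathcal M$ are singular caloric.

\begin{theorem}\label{th:repr}
{\rm(a)} Every singular caloric measure equals $\int_{\mathcal M}\eta\,\mu(d\eta)$ for a finite measure $\mu$ on $\mathcal M$. Every minimal one of mass one belongs to $\mathcal M$.

{\rm(b)} Let $\mu$ be a finite measure on the set $\Sigma_*$ of a chart and let $u=\int\eta_Q\,\mu(dQ)$. Then $u$ determines $\mu$. The singular caloric measures below $u$ are exactly $\int\eta_Q\,k(Q)\mu(dQ)$ with Borel $0\le k\le1$.
\end{theorem}

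In smooth cylinders we can describe the exceptional set without the contact measure.

\begin{theorem}\label{th:smooth}
Let $d\ge2$ and assume that $Z$ immediately enters every open ball with $0$ on its boundary. There is a set $\mathcal N\subset\mathbb S^{d-1}$ of surface measure zero, depending only on $L$, such that the following holds for every cylinder $\Omega=\R\times D$ with $D$ bounded and $C^{1,1}$.

{\rm(a)} If the inner normal $n$ at $Q\in\partial\Omega$ is not in $\mathcal N$, then, as $\delta\to0^+$, $K_{Q+\delta n}$ converges weakly to a minimal singular caloric probability measure $\eta_Q$.

{\rm(b)} Let $Z$ be any isotropic L\'evy process which is not compound Poisson. Then $K_y\to\eta_Q$ as $\Omega\ni y\to Q$, for every $Q\in\partial\Omega$. The map $\mu\mapsto\int\eta_Q\,\mu(dQ)$ is a bijection from the finite measures on $\R\times\partial D$ onto the singular caloric measures.
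\end{theorem}

Some comments on the scope of these results are in order. The exceptional set in Theorem~\ref{th:exist} can be nonempty. For planar Brownian motion at an acute corner, the measures $K_{Q+\eps e}$ converge to $\delta_Q$. We obtain no rate of convergence, so for the fractional Laplacian in Lipschitz cylinders \cite{ABR} is more precise. We also do not compare $m$ with the surface measure of a general Lipschitz set. That would be a theorem of Dahlberg type; see \cite{CFR} for such results for the fractional Laplacian.

In probabilistic terms, Theorem~\ref{th:exist} is a Yaglom-type limit for the process conditioned to survive, as its starting point tends to the boundary. For the half-line such limits belong to fluctuation theory, see Chaumont and Doney \cite{CD}. Processes conditioned to stay in a half-space are studied in \cite{IT}. The Markov property after the minimum of $F(X)$ is due to Millar \cite{Mil78}, who also proved a zero-one law at the minimum of a real L\'evy process \cite{Mil77}. Maisonneuve's exit systems \cite{Mai} give entrance laws at almost every point as abstract densities; see \cite{KRSY} for Markov additive processes. To our knowledge, the convergence, minimality and completeness proved here are new in this generality.

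We now outline the proofs. The main tool is Lemma~\ref{lem:cover}, a Vitali-type covering argument along the successive minima of $F(X)$. It is related to the differentiation of additive functionals in Motoo's theorem and in \cite{AF}. Applied to the endpoint of the path, it gives the existence of the limit. Applied to the time-reversed path, it gives a zero-one law at the contact point, and hence minimality. Applied to a stopped path, it gives Theorem~\ref{th:max}, from which the representation follows by the Hahn--Banach theorem. For Theorem~\ref{th:smooth} we combine it with an area estimate of Alexandrov--Bakelman--Pucci type.

Section~\ref{sec:prelim} collects notation and basic facts. Section~\ref{sec:yaglom} constructs the kernel, and Section~\ref{sec:max} proves Theorem~\ref{th:max}. Minimality and Theorem~\ref{th:repr} are proved in Section~\ref{sec:repr}, and Theorem~\ref{th:smooth} in Section~\ref{sec:smooth}.

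\section{Preliminaries}\label{sec:prelim}

We write $u(\theta)=\int\theta\,du$. The time coordinate of $x\in\R^{1+d}$ is $t_x$, or just $t$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Geometry}\label{sec:geom}
Fix a chart and let $\pi x=x-F(x)e$ be the projection onto the graph. Put $A_s=\inf_{u\le s}F(X_u)$. We call $s$ a \emph{record time} if $F(X_s)=A_s$. By (R) and translation invariance,
\begin{equation}\label{eq:R}
\text{if }\pi x\in\overline\Sigma,\text{ then under $\PP^x$ both $F(X)$ and $F(\widehat X)$ immediately take values below }F(x).
\end{equation}
Choose $r_0>0$ so that $\Omega$ and $\Gamma$ coincide on $\{x:\pi x\in\overline\Sigma,\ |F(x)|\le2r_0\}$. For starting points with $\pi x\in\Sigma$, let
\[
T=\inf\{s>0:\ \pi X_s\notin\Sigma\ \text{ or }\ |F(X_s)-A_{s-}|\ge r_0\}.
\]
Then $T>0$, and by right continuity the infimum is attained when it is finite.

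We use two terminal times, $S=\zeta$ and $S=T\wedge\zeta$. The second is needed only for Section~\ref{sec:max}. In both cases we put $A=\inf_{s<S}F(X_s)$. A \emph{contact time} is a time $\rho<S$ with $F(X_\rho)=A$ and $\pi X_\rho\in\Sigma$, and then $Q_*=\pi X_\rho$.

Let $\vartheta_s$ be the shift $(X,\zeta)\mapsto(X_{s+\cdot},\zeta-s)$. At a record time $s<S$ we have $S=s+S\circ\vartheta_s$ and $A=A\circ\vartheta_s$.

\subsection{Potential theory}
For an open set $U\subset\R^{1+d}$ let
\[
G_U\theta(y)=\E^y\int_0^{\tau_U}e^{-s}\theta(X_s)\,ds=\E^y[\theta(X_\zeta);\zeta<\tau_U],\qquad \phi_U=G_U1=\E^{\,\cdot}(\tau_U\wedge\zeta),
\]
and $K^U_y(\theta)=G_U\theta(y)/\phi_U(y)$. We omit the index when $U=\Omega$. By Dynkin's formula, $G\HH\chi=\chi$ for $\chi\in C_c^\infty(\Omega)$. Hence a probability measure on $\Omega$ which is a weak limit of $K_{y_k}$ with $y_k\to Q\in\partial\Omega$ is singular caloric.

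By quasi-left continuity, almost surely the closure of $X([0,s])$ lies in $U$ for all $s<\tau_U$, and $X$ is continuous at $\tau_U$ if $X_{\tau_U-}\in\partial U$.

Apply Dynkin's formula to a nonnegative $C_b^2$ function which vanishes at $y$ and equals $1$ off $B(y,r)$. For every stopping time $\sigma$ we get
\begin{equation}\label{eq:dynkin}
\PP^y(|X_\sigma-y|\ge r)\le C_r\,\E^y\sigma .
\end{equation}
Take $\sigma=s\wedge\tau_U$ and integrate over $s<h\le1$. It follows that every weak limit $\eta$ of $K^U_{y_k}$, $y_k\to Q$, satisfies
\[
\eta\big(\{t<t_Q+h\}\setminus B(Q,r)\big)\le C_r\,h\,\eta(t\le t_Q+h).
\]
If $\eta(\{Q\})=0$, this first gives $\eta(t\le t_Q)=0$, and then
\begin{equation}\label{eq:conc}
\eta\big(\{t<t_Q+h\}\setminus B(Q,r)\big)=o(h),\qquad h\to0^+,\quad r>0.
\end{equation}

For $q\ge0$ let $G^q$ be defined like $G$, with $e^{-(1+q)s}$ in place of $e^{-s}$.

\begin{lemma}\label{lem:pot}
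{\rm(a)} If $\theta\in C_b(\Omega)$, then $G^q\theta$ is continuous on $\R^{1+d}$ and uniformly continuous on bounded time intervals.

{\rm(b)} Let $u\ge0$ be a finite measure and $\sigma\ge0$ a Radon measure on $\Omega$. If $u((\HH+q)\chi)=\sigma(\chi)$ for all $\chi\in C_c^\infty(\Omega)$, then $u\ge\sigma G^q$.
\end{lemma}

\begin{proof}
(a) Up to any time $s<\tau_\Omega$ the path stays in a compact subset of $\Omega$. By (R), it visits the open exterior at or immediately after $\tau_\Omega$. So, almost surely, $\tau_\Omega$ is continuous under small translations of the path. Continuity of $G^q\theta$ follows by dominated convergence. It is uniform because $G^q\theta=0$ off $\Omega$.

(b) Let $U\subset\subset\Omega$ be open, and let $u_\delta,\sigma_\delta$ be mollifications. For small $\delta$ we have $(\HH^*+q)u_\delta=\sigma_\delta$ in $U$, and $0\le u_\delta\in C_b^\infty$. Dynkin's formula for $\widehat X$ and duality of the killed processes give
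\[
\int u_\delta\theta\,dx\ge\int\sigma_\delta\,G^q_U\theta\,dx,\qquad 0\le\theta\in C_c(\Omega).
\]
The function $G_U^q\theta$ is lower semicontinuous, by the first observation in (a). Let $\delta\to0$ and then $U\uparrow\Omega$.
\end{proof}

\subsection{Auxiliary results on the contact point}

\begin{lemma}\label{lem:ties}
For almost every $x$ the following hold $\PP^x$-almost surely.
\begin{itemize}
\item[(a)] If $\pi X_{s-}\in\overline\Sigma$ and $F(X_{s-})=A_{s-}$, then $X$ is continuous at $s$ and $s\ne\zeta$.
\item[(b)] There is at most one contact time $\rho$. It is positive, $X$ is continuous at $\rho$, and $A_s>A$ for $s<\rho$. If $S=\zeta$, then also $F(X_s)>A$ for $\rho<s\le\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $s>0$, time reversal and \eqref{eq:R} give
\[
\int\PP^x\big(\pi X_s\in\overline\Sigma,\ F(X_s)=A_s\big)dx=\int_{\pi y\in\overline\Sigma}\PP^y\big(F(\widehat X_u)\ge F(y)\text{ for }u\le s\big)dy=0 .
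\]
So for almost every $x$ the times in (a) form a predictable set of Lebesgue measure zero. It does not contain $\zeta$, and by the compensation formula it contains no jump time.

By \eqref{eq:R} and the strong Markov property, a stopping time is almost surely not a contact time. This excludes $0$ and the jump times. Suppose that $A_u=A$ for a rational $u$ smaller than a contact time. Then the first $s\ge u$ with $\pi X_s\in\overline\Sigma$ and $F(X_s)\le A_u$ is smaller than $S$. Immediately afterwards $F(X)$ falls below $A$, which is absurd. This also proves uniqueness. The last assertion follows by time reversal.
\end{proof}

Let $S=\zeta$. Denote by $\N$ the image of $\int_{e^\perp}\PP^x\,dx$, restricted to the paths with a contact time, under the sliding map $X\mapsto(X_s-Ae)_{s\le\zeta}$. Thus $m$ is the law of $Q_*$ under $\N$. The number of successive displacements of size one before $\zeta$ is geometric. So the range is covered by an integrable number of unit balls, and $\N$ is finite.

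Under $\int_{\R^{1+d}}\PP^xdx$, on the event of contact, the slid path and $A$ have the joint law $\N\otimes da$. Therefore time reversal maps $\N$ to the corresponding measure for $\widehat X$.

\section{Yaglom limits in open sets with continuous boundary}\label{sec:yaglom}

In this section we construct the limit in Theorem~\ref{th:exist}, first for $\Gamma$ and then for $\Omega$. We start with the covering lemma, in which $S$ may be either terminal time.

Call a bounded Borel functional $\Phi$ of $(X,\zeta)$ \emph{hereditary} if it is invariant under translations along $e$ and
\[
\Phi\ge\Phi\circ\vartheta_s\quad\text{for every record time $s<S$ with }F(X_s)>A .
\]

\begin{lemma}\label{lem:cover}
Let $\Phi$ be hereditary and put
\[
\overline\Phi(Q)=\limsup_{\eps\to0^+}\E^Q[\Phi\mid A>-\eps],\qquad Q\in\Sigma.
\]
For almost every $x$ we have $\E^x[\Phi\mid Q_*,A]\ge\overline\Phi(Q_*)$, $\PP^x$-almost surely on the event of contact.

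If both $\Phi$ and $-\Phi$ are hereditary, then equality holds and the upper limit at $Q_*$ is a limit. The same is true for $\widehat X$.
\end{lemma}

\begin{proof}
The event $\{A>-\eps\}$ has positive probability, since $\zeta$ may be small. The conditional expectation is left continuous in $\eps$. So we may restrict $\eps$ to rational values, and $\overline\Phi$ is Borel.

Fix $x$ as in Lemma~\ref{lem:ties}, a rational $\lambda$, and a bounded uniformly continuous $\Psi\ge0$ on $\R$. It suffices to prove
\begin{equation}\label{eq:cover}
\E^x[(\Phi-\lambda)\Psi(A);\,Q_*\in E]\ge0
\end{equation}
for Borel sets $E\subset\{\overline\Phi>\lambda\}$. For each $k$ choose a Borel function $\eps_k\colon E\to(0,1/k)$ with
\[
\E^Q[\Phi-\lambda;\,A>-\eps_k(Q)]\ge0,\qquad Q\in E.
\]
After discarding a set of arbitrarily small measure for the law of $Q_*$, we may assume that $E$ is compact and each $\eps_k$ is bounded away from zero.

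Fix $k$. Let $\sigma_1$ be the first record time with $\pi X\in E$. Given $\sigma_j$, put $a_j=F(X_{\sigma_j})-\eps_k(\pi X_{\sigma_j})$, and let $\sigma_{j+1}$ be the first record time with $\pi X\in E$ and $F(X)\le a_j$. These are stopping times, and the infima are attained by right continuity. The events
\[
I_j=\{\sigma_j<S,\ A>a_j\}
\]
are disjoint. Their union $J_k$ contains $\{Q_*\in E\}$. Indeed, on that event there is a last $j$ with $\sigma_j<S$, because $A>-\infty$. If we had $A\le a_j$, then $\sigma_{j+1}\le\rho<S$.

By \eqref{eq:R}, $F(X_{\sigma_j})>A$ almost surely on $\{\sigma_j<S\}$. Heredity, the strong Markov property and the choice of $\eps_k$ give
\[
\E^x[(\Phi-\lambda)\Psi(F(X_{\sigma_j}));\,I_j]\ge0 .
\]
On $I_j$ we have $|F(X_{\sigma_j})-A|<1/k$. Summing over $j$ yields
\[
\liminf_{k\to\infty}\E^x[(\Phi-\lambda)\Psi(A);\,J_k]\ge0.
\]

It remains to show that $\one_{J_k}\to\one_{\{Q_*\in E\}}$ almost surely. If infinitely many $J_k$ occur, there is a monotone sequence of times $s_i<S$ with $\pi X_{s_i}\in E$ and $F(X_{s_i})\to A$. Let $s$ be its limit. If $s_i\ge s$ for large $i$, then $s$ is a contact time by right continuity. Otherwise $\pi X_{s-}\in E$ and $F(X_{s-})=A_{s-}=A$. By Lemma~\ref{lem:ties}(a), $X$ is continuous at $s$ and $s\ne\zeta$. Neither condition in the definition of $T$ holds at $s$. So $s<S$, and $s$ is a contact time. In both cases $Q_*\in E$. This proves \eqref{eq:cover}.

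For the second assertion apply the first to $\Phi$ and $-\Phi$. The proof is symmetric in $X$ and $\widehat X$.
\end{proof}

For the rest of this section $S=\zeta$. Call $Q\in\partial\Gamma$ \emph{good} if, as $\eps\to0^+$, $K^\Gamma_{Q+\eps e}$ converges weakly to a probability measure $\gamma$ on $\Gamma$, and the measures $\lambda_h=h^{-1}\one_{t<t_Q+h}\,\gamma$ satisfy
\begin{equation}\label{eq:good}
\lambda_h(\phi_\Gamma)\to1,\qquad \lambda_h\big(|G_\Gamma\theta-\gamma(\theta)\phi_\Gamma|\big)\to0,\qquad h\to0^+,
\end{equation}
for every bounded Borel $\theta$.

\begin{proposition}\label{prop:graph}
$m$-almost every point of $\Sigma$ is good.
\end{proposition}

\begin{proof}
Under $\N$, let $W=(W_u)_{0\le u\le\ell}$ be the part of the slid path after the contact. Thus $W_0=Q_*$, $\ell=\zeta-\rho$, and $W_\ell=X_\zeta-Ae\in\Gamma$. Let $\gamma_Q$ be the conditional law of $W_\ell$ given $Q_*=Q$, and let $\lambda_h^Q$ be the corresponding measures. Fix a countable dense set $\mathcal D\subset C_0(\R^{1+d})$.

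\emph{Convergence.} For $\theta\in\mathcal D$ let $\Phi=\theta(X_\zeta-Ae)$. Both $\Phi$ and $-\Phi$ are hereditary, and
\[
K^\Gamma_{Q+\eps e}(\theta)=\E^Q[\theta(X_\zeta+\eps e)\mid A>-\eps]=\E^Q[\Phi\mid A>-\eps]+o(1).
\]
By Lemma~\ref{lem:cover}, this tends to $\gamma_Q(\theta)$ for $m$-almost every $Q$. Weak convergence follows.

\emph{A zero-one law.} Let $\mathcal F_h$ be generated by $W$ restricted to $[0,h\wedge\ell]$. For $\theta\in\mathcal D$ put
\[
Y=\theta(W_\ell)-\gamma_{Q_*}(\theta),\qquad Y_h=\N[Y\mid\mathcal F_h].
\]
The backward martingale $Y_h$ converges as $h\to0$ through the rationals. We claim that its limit is zero.

Choose uniformly bounded Borel versions and let $\xi=\limsup_kY_{1/k}$. The value of $\xi$ is determined by any initial segment of $W$. Now reverse time. Then $\xi$ depends only on an arbitrarily short piece of the slid path $\widehat X-Ae$ just before its contact time. Extend it by zero to the paths without a unique positive contact time. Then $\xi$ and $-\xi$ are hereditary for $\widehat X$.

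By Lemma~\ref{lem:cover} there is a function $g$ on $\Sigma$ such that, for $\widehat X$ and almost every $x$, $\E^x[\xi\mid Q_*,A]=g(Q_*)$. The starting point $x-Ae$ of the reversed slid path is $W_\ell$. Hence
\[
\N[\xi\mid Q_*,W_\ell]=g(Q_*).
\]
Therefore $\N[\xi^2]=\N[\xi Y]=\N[g(Q_*)Y]=0$, which proves the claim.

\emph{Proof of \eqref{eq:good}.} Let $s<\zeta$. By Lemma~\ref{lem:ties}(b), there is a contact time $\rho<s$ if and only if the path restricted to $[0,s)$ has a contact time and $F(X)>A_s$ on $[s,\zeta]$. Apply the Markov property at $s$ and integrate in $s$. Since $e^{-s}$ is both $\PP(\zeta>s)$ and the density of $\zeta$, we get
\begin{equation}\label{eq:markov}
\N\Big[\theta(W_\ell)\int_0^\ell H(W|_{[0,u]})\,du\Big]=\N\big[H(W)\,G_\Gamma\theta(W_\ell)\big]
\end{equation}
for nonnegative Borel $\theta$ and $H$. By linearity this extends to bounded $\theta$ and $H$.

First take $H(W|_{[0,u]})=f(W_0)h^{-1}\one_{u<h}$ with arbitrary bounded $f\ge0$. For $m$-almost every $Q$ and all rational $h>0$ we obtain the equality of measures
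\begin{equation}\label{eq:lamG}
\lambda^Q_hG_\Gamma=\Big(1\wedge\frac{t-t_Q}{h}\Big)\gamma_Q .
\end{equation}
This gives the first limit in \eqref{eq:good}. Next multiply this $H$ by the sign of $(G_\Gamma\theta-\gamma_{W_0}(\theta)\phi_\Gamma)(W_u)$, where $\theta\in\mathcal D$. The integral of $H$ in \eqref{eq:markov} is $\mathcal F_h$-measurable and at most $f(Q_*)$ in absolute value. Thus
\[
\lambda^Q_h\big(|G_\Gamma\theta-\gamma_Q(\theta)\phi_\Gamma|\big)\le\N\big[|Y_h|\bigm|Q_*=Q\big]
\]
for $m$-almost every $Q$. The right-hand side tends to zero almost everywhere by the claim.

By \eqref{eq:lamG}, $\lambda_h^Q(|G_\Gamma\theta|)\le\gamma_Q(|\theta|)$. Since $\mathcal D$ is dense in $L^1(\gamma_Q)$, the result extends to all bounded Borel $\theta$. Monotonicity of $h\lambda^Q_h$ removes the restriction to rational $h$.
\end{proof}

We now pass from $\Gamma$ to $\Omega$. A probability measure $\eta$ on $\Omega$ is a \emph{pure kernel at} $Q\in\partial\Omega$ if it is a weak limit of $K_{y_k}$ for some $y_k\to Q$, and
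\begin{equation}\label{eq:pure}
\eta\big(|G\theta|\one_{t<t_Q+h}\big)=o(h)\quad\text{as }h\to0^+,\quad\text{whenever }\theta\in C_b(\Omega),\ \eta(\theta)=0.
\end{equation}
The next lemma assumes only an inclusion between $\Omega$ and $\Gamma$, as needed in Section~\ref{sec:smooth}.

\begin{lemma}\label{lem:transfer}
Let $\Gamma$ be the set above a continuous graph in the direction $e$, and let $Q\in\partial\Omega$ be a good point of $\Gamma$. Assume that $U:=\Omega\cap B(Q,2r)\subset\Gamma$. Let $\Omega\ni y_k\to Q$ with $t_{y_k}=t_Q$, and let $y_k'=Q+\eps_ke$ with $\eps_k\to0^+$. Suppose that
\begin{equation}\label{eq:hyp}
U+y_k'-y_k\subset\Gamma,\qquad \phi(y_k)\ge c\,\phi_\Gamma(y_k').
\end{equation}
Then $K_{y_k}$ converges to a pure kernel at $Q$, which does not depend on the sequences.
\end{lemma}

\begin{proof}
Assume $t_Q=0$. Write $\one_h=\one_{t<h}$ and consider only $h\in(0,1)$ with $\gamma(t=h)=0$. Let $\theta\in C_b(\Omega)$, $|\theta|\le1$, and $w=G\theta$. For $y\in B(Q,r)$, \eqref{eq:dynkin} gives
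\[
\PP^y(\tau_U\le s,\ \tau_U<\tau_\Omega)\le C\,\E^y(s\wedge\tau_U).
\]
By the strong Markov property,
\[
\big|w(y)-e^{-s}\E^y[w(X_s);s<\tau_U]\big|\le C\,\E^y(s\wedge\tau_U).
\]
Let $f$ be one of $w^+$, $w^-$, $|w|$, and put $f_h=(f/h+C)\one_h$ with $C=C(L,r)$ large. Integrating over $0<s<h-t_y$, we get
\begin{equation}\label{eq:sub}
(1-t_y/h)f(y)\le G_Uf_h(y)\le G_\Gamma f_h(y),\qquad y\in B(Q,r),\quad 0\le t_y<h .
\end{equation}
The same exit estimate gives
\begin{equation}\label{eq:sub2}
h^{-1}G(f\one_h)(y)\le G_Uf_h(y),\qquad y\in B(Q,r),\quad t_y=0 .
\end{equation}

Integrate \eqref{eq:sub} against $\lambda_{h'}$ and let $h'\to0$. By \eqref{eq:conc} and \eqref{eq:good},
\begin{equation}\label{eq:Lam}
\limsup_{h'\to0}\lambda_{h'}(f)\le\gamma(f_h)=\lambda_h(f)+C\gamma(\one_h).
\end{equation}
Since $\gamma(\one_h)\to0$, the finite limit $\Lambda(f)=\lim_{h\to0}\lambda_h(f)=\lim_{h\to0}\gamma(f_h)$ exists.

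Now $|w|=\max(w^+,w^-)$. So \eqref{eq:sub} and \eqref{eq:good} also give
\[
\Lambda(|w|)\le\lim_{h'\to0}\lambda_{h'}\big(\max(G_\Gamma w^+_h,G_\Gamma w^-_h)\big)=\max\big(\gamma(w_h^+),\gamma(w_h^-)\big).
\]
Letting $h\to0$, we find $\Lambda(w^+)+\Lambda(w^-)\le\max(\Lambda(w^+),\Lambda(w^-))$. One of the two numbers therefore vanishes. Thus $\Lambda(w):=\lim\lambda_h(w)$ is linear in $\theta$ and satisfies $\Lambda(|w|)=|\Lambda(w)|$.

Next translate the process from $y_k$ to $y_k'$. By \eqref{eq:hyp} and the uniform continuity of $w$,
\begin{equation}\label{eq:seq}
\limsup_{k\to\infty}\frac{G_U|w|_h(y_k)}{\phi(y_k)}\le c^{-1}\gamma(|w|_h),
\end{equation}
and the right-hand side tends to $c^{-1}|\Lambda(G\theta)|$ as $h\to0$. Together with \eqref{eq:sub}, this yields
\[
\limsup_{k\to\infty}|K_{y_k}(\theta)|\le c^{-1}|\Lambda(G\theta)|,\qquad \theta\in C_b(\Omega).
\]
For $\theta=1$ we get $\Lambda(\phi)\ge c$. Define $\eta(\theta)=\Lambda(G\theta)/\Lambda(\phi)$. Applying the last display to $\theta-\eta(\theta)$ shows that $K_{y_k}(\theta)\to\eta(\theta)$.

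By \eqref{eq:Lam}, $\eta(\theta_i)\to0$ whenever $\theta_i\downarrow0$ in $\Omega$. So $\eta$ is a probability measure on $\Omega$. Finally, \eqref{eq:sub2} and \eqref{eq:seq} give $h^{-1}\eta(|w|\one_h)\le c^{-1}\gamma(|w|_h)$, which implies \eqref{eq:pure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Let $\Sigma_*$ be a Borel set of good points with full measure, and let $Q\in\Sigma_*$. Take $r$ so small that $\Omega$ and $\Gamma$ coincide in $B(Q,2r)$. For $y\in B(Q,r)$, \eqref{eq:dynkin} gives $\phi_\Gamma(y)\le C\phi_U(y)\le C\phi(y)$. Lemma~\ref{lem:transfer} with $y_k=y_k'$ shows that $\eta_Q$ exists and is a pure kernel. It is minimal by Lemma~\ref{lem:minimal} below.
\end{proof}

\section{Boundary regularity}\label{sec:max}

Here we use Lemma~\ref{lem:cover} with $S=T\wedge\zeta$. For almost every starting point, the law of the contact point for this terminal time does not charge a given $m$-null set. Indeed, a contact time $\rho<S$ is also a contact time in the sense of \eqref{eq:m} once $\zeta$ is replaced by any value in $(\rho,S)$.

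\begin{proof}[Proof of Theorem~\ref{th:max}]
The inequality ``$\ge$'' follows from Theorem~\ref{th:exist}. For the converse we subtract a constant from $\theta$ and shrink $\Sigma$ around $Q_0$. It then suffices to prove that
\begin{equation}\label{eq:impl}
\eta_Q(\theta)<0\ \text{ for $m$-almost all }Q\in\Sigma\quad\Longrightarrow\quad\limsup_{y\to Q_0}K_y(\theta)\le0 .
\end{equation}
Taking $\theta=1$ in \eqref{eq:impl} also shows that $m(\Sigma)>0$, which gives the first assertion of the theorem.

Let $w=G\theta$, $\pi y\in\Sigma$, and $0<F(y)<r_0/2$. By the choice of $r_0$, we have $\tau_\Omega\wedge T=\tau_\Gamma\wedge T$. If $T\le\tau_\Gamma$ and $A_{T-}=0$, then $X$ is continuous at $T$ and $w(X_T)=0$. So the strong Markov property gives
\[
w(y)=\E^y\big[\theta(X_\zeta)\one_{\zeta<T}+w(X_T)\one_{T<\zeta};\ A>0\big].
\]
Define
\[
\Phi=\theta(X_\zeta-Ae)\one_{\zeta<T}+w(X_T-Ae)\one_{T<\zeta}.
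\]
Both $\Phi$ and $-\Phi$ are hereditary. On $\{A>0\}$, the function $\theta$ is evaluated in a bounded set, and $w$ in a bounded time interval. Also $A\le F(y)$. Hence there is a modulus of continuity $\omega$ with
\begin{equation}\label{eq:approx}
\big|w(y)-\E^y[\Phi;A>0]\big|\le\omega(F(y))\,\PP^y(A>0).
\end{equation}

For $m$-almost every $Q$ we have $w(Q+\eps e)<0$ for small $\eps$. By \eqref{eq:approx} and translation invariance,
\[
\limsup_{\eps\to0^+}\E^Q[\Phi\mid A>-\eps]\le0 .
\]
By Lemma~\ref{lem:cover}, for almost every $y$ the paths with a contact time make a nonpositive contribution to $\E^y[\Phi;A>0]$.

If there is no contact time, then $A$ is attained only as a left limit. By Lemma~\ref{lem:ties}(a), this happens at the time $T<\zeta$, and $X$ is continuous there. Then $X_T-Ae\in\overline\Sigma$, so $\Phi=0$. We conclude that
\[
w(y)\le\omega(F(y))\,\PP^y(A>0)\quad\text{for almost every such }y.
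\]

Let $y$ be close to $Q_0$. On $\{A>0\}$, either $\zeta<\tau_\Omega$, or $T\le\tau_\Omega\wedge\zeta$. In the second case $\pi X_T\notin\Sigma$ or $|F(X_T)|\ge r_0/2$, so $|X_T-y|$ is bounded below. By \eqref{eq:dynkin}, $\PP^y(A>0)\le C\phi(y)$. Thus $K_y(\theta)\le C\omega(F(y))$ for almost every $y\in\Omega$ near $Q_0$. By continuity it holds for all of them, and \eqref{eq:impl} follows.
\end{proof}

\section{Representation of caloric functions}\label{sec:repr}

Let $u$ be singular caloric and $q>0$. Lemma~\ref{lem:pot}(b) with $\sigma=qu$ shows that
\[
u^q:=q(u-quG^q)\ge0 .
\]
The map $u\mapsto u^q$ is additive. By the resolvent equation $G-G^q=qG^qG$,
\begin{equation}\label{eq:uq}
u^q(G\theta)=u(qG^q\theta)\longrightarrow u(\theta),\qquad q\to\infty,\quad\theta\in C_b(\Omega).
\end{equation}
In particular,
\begin{equation}\label{eq:pos}
G\theta\ge0\quad\Longrightarrow\quad u(\theta)\ge0 .
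\end{equation}
The measures $quG^q\le u$ converge to $u$ in total variation. So $u$ is absolutely continuous if $Z$ has transition densities.

\begin{lemma}\label{lem:minimal}
Let $\mu$ be a finite measure on a Borel subset of $\partial\Omega$. On this set let $Q\mapsto\eta_Q$ be measurable, with $\eta_Q$ a pure kernel at $Q$. Then $u=\int\eta_Q\,\mu(dQ)$ determines $\mu$. Every singular caloric $v\le u$ equals $\int\eta_Q\,k(Q)\mu(dQ)$ for some $0\le k\le1$. In particular, pure kernels are minimal.
\end{lemma}

\begin{proof}
We have $G^q(y,dx)=e^{-q(t_x-t_y)}G(y,dx)$. Hence $K_y-qK_yG^q=e^{-q(t-t_y)}K_y$. Passing to the limit with Lemma~\ref{lem:pot}(a), we get
\[
\eta_Q^q=qe^{-q(t-t_Q)}\eta_Q .
\]
Integration by parts shows that $\eta_Q^q(f)\to0$ whenever $f\ge0$ is bounded and $\eta_Q(f\one_{t<t_Q+h})=o(h)$.

By \eqref{eq:uq}, the mass of $\phi\,\eta_Q^q$ is at most one and tends to one. By \eqref{eq:conc}, $\phi\,\eta_Q^q\to\delta_Q$. Therefore $\phi\,u^q\to\mu$ weakly on $\R^{1+d}$, and $u$ determines $\mu$.

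Since $u-v$ is singular caloric, we have $v^q=f_qu^q$ with $0\le f_q\le1$. Put $k_q(Q)=\eta_Q^q(f_q\phi)\in[0,1]$. For $\theta\in C_b(\Omega)$,
\[
\Big|v^q(G\theta)-\int\eta_Q(\theta)k_q(Q)\,\mu(dQ)\Big|\le\int\eta^q_Q\big(|G(\theta-\eta_Q(\theta))|\big)\,\mu(dQ).
\]
The integrand on the right is at most $2\|\theta\|_\infty$ and tends to zero by \eqref{eq:pure}. Take for $k$ a weak$^*$ cluster point of $k_q$ in $L^\infty(\mu)$ and use \eqref{eq:uq}. Minimality is the case $\mu=\delta_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:repr}]
Part (b) follows from Lemma~\ref{lem:minimal}. For (a), let $u$ be singular caloric with mass one, and let $\mathcal K$ be the set of kernels of the chosen charts. Take $\varphi\in C_c(\Omega)$ and $c>\max(0,\sup_{\eta\in\mathcal K}\eta(\varphi))$.

We claim that $w=G(\varphi-c)$ is nonpositive outside a compact subset of $\Omega$. Near each point of $\partial\Omega$ this follows from Theorem~\ref{th:max}. For large $t_y$ we have $G\varphi(y)=0$. If $t_y$ precedes the support of $\varphi$ by a time $s$, then $|G\varphi(y)|\le e^{-s}\|\varphi\|_\infty\phi(y)$, because $\PP^y(\tau_\Omega>\cdot)$ is nonincreasing. The claim follows by compactness.

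Choose $\chi\in C_c^\infty(\Omega)$ with $\chi\ge w$. Then $G(\HH\chi-\varphi+c)=\chi-w\ge0$. By \eqref{eq:pos} and $u(\HH\chi)=0$, we get $u(\varphi)\le c$.

By the Hahn--Banach theorem, $u$ lies in the vaguely closed convex hull of $\mathcal K\cup\{0\}$. The vague closure of $\mathcal K\cup\{0\}$ is a compact set of subprobability measures on $\Omega$. So $u$ is the barycenter of a probability measure $\mu$ on this closure. Since $u$ has mass one, $\mu$ is carried by probability measures, that is, by $\mathcal M$.

If $u$ is minimal, then $\int_B\eta\,\mu(d\eta)=\mu(B)u$ for every Borel $B\subset\mathcal M$. Hence $\eta=u$ for $\mu$-almost every $\eta$, and $u\in\mathcal M$.
\end{proof}

We next include initial and exterior data. As in \cite{ABR}, the initial measure need not be prescribed.

\begin{corollary}
Let $u\ge0$ be a finite measure on $(0,\infty)\times\R^d$ with $u(\HH\chi)=0$ for all $\chi\in C_c^\infty(\Omega\cap\{t>0\})$. Define a measure $g$ on $\Omega$ by
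\[
g(\chi)=\int_{\Omega^c}\int\chi(t,z+v)\,\nu(dv)\,u(dt\,dz).
\]
There are a Radon measure $u_0\ge0$ on $\Omega\cap\{t=0\}$ and a finite measure $\mu$ on $\mathcal M$ such that
\[
u=u_0G+gG+\int_{\mathcal M}\eta\,\mu(d\eta)\quad\text{on }\Omega .
\]
\end{corollary}

\begin{proof}
Take smooth nondecreasing functions $\beta_k(t)\uparrow\one_{t>0}$ which vanish near $(-\infty,0]$. For $\chi\in C_c^\infty(\Omega)$, testing with $\beta_k\chi$ gives $u(\HH\chi)=\lim_ku(\beta_k'\chi)=:u_0(\chi)$. This is a positive distribution carried by $\{t=0\}$. Separating the integral over $\Omega^c$, we get $u|_\Omega(\HH\chi)=(u_0+g)(\chi)$. By Lemma~\ref{lem:pot}(b), $u|_\Omega-(u_0+g)G$ is nonnegative. It is singular caloric, so Theorem~\ref{th:repr} applies.
\end{proof}

\begin{remark}
Let $u$ be singular caloric only in $\Omega\cap\{t<t_2\}$, and let $t_1<t_2$. Choose a smooth nonincreasing $\beta$ equal to $1$ for $t\le t_1$ and to $0$ near $t_2$. Then $\beta u+(-\beta'u)G$ is singular caloric in $\Omega$ and equals $u$ for $t<t_1$. Thus the representation also covers finite time horizons.
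\end{remark}

\section{Martin kernels in $C^{1,1}$ cylinders}\label{sec:smooth}

We work under the assumptions of Theorem~\ref{th:smooth}. They imply (R) for every cylinder whose base has an exterior ball at each boundary point. They hold for isotropic $Z$ which is not compound Poisson, since then $\PP(Z_s=0)=0$ by \cite[Theorem~27.4]{Sato}. In geometric statements we identify points of a cylinder with their spatial parts.

\begin{lemma}\label{lem:abp}
Let $\mathcal R\subset\R^d$ be compact with diameter $\delta<r$. Let $\mathcal G$ be the set of $n\in\mathbb S^{d-1}$ such that $\mathcal R\subset\overline B(z+rn,r)$ for some $z=z(n)\in\mathcal R$. Then $z(n)$ is unique and $r$-Lipschitz in $n$, and $|\mathcal G|\ge(1-\delta/r)^{d-1}|\mathbb S^{d-1}|$.
\end{lemma}

\begin{proof}
Let $p=z+rn$ and $\tilde p=\tilde z+r\tilde n$ be two such centers. Then
\[
2(p-\tilde p)\cdot(z-\tilde z)=|p-\tilde z|^2+|\tilde p-z|^2-2r^2\le0.
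\]
Hence $r^2|n-\tilde n|^2\ge|p-\tilde p|^2+|z-\tilde z|^2$, so both $z$ and $p$ are $r$-Lipschitz functions of $n$. The convex set $\{p:\mathcal R\subset\overline B(p,r)\}$ contains a ball of radius $r-\delta$. Each of its boundary points equals $p(n)$ for some $n\in\mathcal G$. Comparing surface areas gives the estimate.
\end{proof}

For $j\in\mathbb N$ consider the exterior of a paraboloid,
\[
\Gamma=\{F>0\},\qquad F(t,z)=\pm z_d+j|z'|^2,\qquad e=\pm e_d,
\]
where $z=(z',z_d)$. Every bounded open piece $\Sigma$ of its boundary satisfies \eqref{eq:R}, which is all that Lemma~\ref{lem:cover} and Proposition~\ref{prop:graph} require. The inner normal $n(Q)$ is a $2j$-Lipschitz function of $z'$, and a diffeomorphism onto an open hemisphere.

\begin{lemma}\label{lem:ball}
Let $0<r\le1/(4j)$. For almost every $n$ in this hemisphere, the points $Q\in\partial\Gamma$ with normal $n$ are good, and there is $c>0$ such that for small $\eps$,
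\begin{equation}\label{eq:ball}
\phi_{\R\times B(Q+8rn,8r)}(Q+4\eps n)\ge c\,\phi_\Gamma(Q+\eps e).
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\zeta$. Let $\mathcal E$ be the event that there is a contact point $Q_*$ and that the spatial part of the slid path lies in $\overline B(Q_*+rn(Q_*),r)$. We first show that
\begin{equation}\label{eq:ac}
\N(\mathcal E,\ Q_*\in E)>0\quad\text{for every $E\subset\Sigma$ of positive surface measure.}
\end{equation}
Apply Lemma~\ref{lem:abp} to the closure $\mathcal R$ of $Z([0,\zeta))$. With positive probability its diameter is so small that $E'=\{Q\in E:n(Q)\in\mathcal G\}$ has positive measure. For $Q\in E'$, translate the path in space and time so that a point of its closure with spatial part $z(n(Q))$ goes to $Q$. The translated path lies in the tangent ball at $Q$, which meets the paraboloid only at $Q$.

If $Q$ has horizontal coordinate $z'$, then the translation has horizontal coordinate $z'-z(n(Q))'$. This map shrinks distances by a factor of at most two, since $2jr\le1/2$. For fixed $z'$, the time coordinate is only shifted. So these translations project onto a subset of $e^\perp$ of positive measure. By Lemma~\ref{lem:ties}(a), we may ignore the paths which touch only through a left limit. Fubini's theorem gives \eqref{eq:ac}.

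The functional $1-\one_{\mathcal E}$ is hereditary. By Lemma~\ref{lem:cover}, Proposition~\ref{prop:graph} and \eqref{eq:ac}, almost every $Q$ with respect to surface measure is good and satisfies
\begin{equation}\label{eq:liminf}
\liminf_{\eps\to0^+}\PP^Q(\mathcal E\mid A>-\eps)>0.
\end{equation}

Fix such a $Q$, and put $n=n(Q)$ and $n_*=n(Q_*)$. On $\mathcal E\cap\{A>-\eps\}$, every point $z$ of the slid path satisfies $|z-Q_*|^2\le2r\,n_*\cdot(z-Q_*)$. Its starting point is $z_0=Q+|A|e$. Since $\Gamma^c$ is convex, $n_*\cdot(z_0-Q_*)\le\eps$. Hence $|z_0-Q_*|^2\le2r\eps$ and $|n-n_*|^2\le8j^2r\eps$. For $v=z-z_0$ we obtain
\[
n_*\cdot v\ge\frac{|v|^2}{4r}-2\eps,\qquad |n-n_*||v|\le\frac{|v|^2}{8r}+\eps,\qquad\text{so}\qquad n\cdot v\ge\frac{|v|^2}{8r}-3\eps .
\]
For $\eps<r/2$ this gives $n\cdot(4\eps n+v)>|4\eps n+v|^2/(16r)$. Thus the same path, started from $Q+4\eps n$, stays in $B(Q+8rn,8r)$ until $\zeta$. Now \eqref{eq:liminf} implies \eqref{eq:ball}. Goodness and \eqref{eq:ball} are invariant under time shifts, so they depend only on $n$.
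\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Let $\mathcal N$ consist of the equator $\{n_d=0\}$ and the exceptional directions of Lemma~\ref{lem:ball}, for both signs, all $j$, and all rational $r\le1/(4j)$.

(a) Let $Q\in\partial\Omega$ have inner normal $n\notin\mathcal N$. Translate $\Gamma$ so that it has normal $n$ at $Q$. The curvatures of the paraboloid at $Q$ are proportional to $j$. So, by the exterior ball condition, $\Omega\subset\Gamma$ near $Q$ for large $j$. Then choose $r$ so small that $B(Q+8rn,8r)\subset D$.

Let $V(\delta)=\PP(n\cdot Z_s>-\delta\text{ for }s\le\zeta)$. This function is nondecreasing, and it is subadditive by the strong Markov property. The tangent half-space contains the ball and is contained in $\Gamma$. Hence \eqref{eq:ball} gives, for small $\eps$,
\[
V(\eps\,n\cdot e)\le\phi_\Gamma(Q+\eps e)\le c^{-1}V(4\eps).
\]
So $\eps\mapsto\phi_\Gamma(Q+\eps e)$ is doubling near zero.

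Let $\kappa$ be a Lipschitz constant of $F$ near $Q$. For $\delta_k\to0^+$ put $y_k=Q+\delta_kn$ and $y_k'=Q+\kappa\delta_ke$. Then $F(x+y_k'-y_k)\ge F(x)$ for $x$ near $Q$. By \eqref{eq:ball} and doubling, $\phi(y_k)\ge c\,\phi_\Gamma(y_k')$. Thus \eqref{eq:hyp} holds, and Lemmas~\ref{lem:transfer} and~\ref{lem:minimal} prove (a).

(b) By isotropy we may rotate the paraboloid, so the preceding argument applies to every normal. Let $\Omega\ni y_k\to Q$, and let $Q_k$ be the nearest boundary point to $y_k$. Choose maps $R_k\to\mathrm{id}$, each a spatial rotation followed by a space-time translation, which take $Q_k$ and its normal to $Q$ and $n$. Then $R_ky_k$ lies on the normal at $Q$, and the sets $R_k\Omega$ have common interior and exterior balls at $Q$.

Let $\theta\in C_b(\Omega)$ with $|\theta|\le1$ and $\eta_Q(\theta)=0$, and put $w=G\theta$. The functions $w\circ R_k^{-1}$ are Green potentials in $R_k\Omega$. They converge to $w$ uniformly on bounded time intervals. The estimates \eqref{eq:sub} and \eqref{eq:seq} therefore apply to them with constants independent of $k$, and give
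\[
\limsup_{k\to\infty}|K_{y_k}(\theta)|\le c^{-1}\lim_{h\to0}\gamma(|w|_h)=c^{-1}|\Lambda(w)|=0 .
\]
So $K_y\to\eta_Q$ as $y\to Q$.

It follows that $Q\mapsto\eta_Q$ is continuous on $\partial\Omega$ and agrees with the kernels of every chart. Moreover, $\eta_Q\to0$ vaguely as $|t_Q|\to\infty$. Hence $\mathcal M\subset\{\eta_Q:Q\in\partial\Omega\}$. Theorem~\ref{th:repr}(a) gives a representing measure on $\partial\Omega$, and Lemma~\ref{lem:minimal} gives its uniqueness.
\end{proof}

\end{document}
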